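# Random matchings between dual determinantal point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katori and Shirai associate with a partial isometry $W$ two determinantal point processes, with kernels $W^*W$ and $WW^*$, and prove a duality between their particle counts. We show that the two processes are the two ends of one random bijection, whose matched pairs have intensity exactly $|W(y,x)|^2$. Under their local Hilbert–Schmidt assumption, such a bijection exists if and only if $\|W\|\le1$. The proof rests on an extension of Hadamard's inequality in which the signs of a Laplace expansion are replaced by arbitrary phases.

## 1. Introduction

Let $S_1,S_2$ be locally compact, second countable Hausdorff spaces with Radon measures $\lambda_1,\lambda_2$. Call a bounded operator $W:L^2(S_1,\lambda_1)\to L^2(S_2,\lambda_2)$ *admissible* if $W1_C$ and $1_DW$ are Hilbert–Schmidt for all compact $C\subset S_1$ and $D\subset S_2$. This is Assumption 2 of [KS]. Such an operator has a kernel $W(y,x)$ [KS, Proposition 2.3]. Put
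$$m_W(dx,dy)=|W(y,x)|^2\,\lambda_1(dx)\,\lambda_2(dy).$$

We write $\mathrm{DPP}(K)$ for the law of the determinantal point process with kernel $K$, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Inner products are conjugate-linear in the first variable.

### Previously known results

The main theorem of Katori and Shirai [KS, Theorems 1.2 and 2.4] says that an admissible partial isometry $W$ determines a pair of processes, $\mathrm{DPP}(W^*W)$ and $\mathrm{DPP}(WW^*)$. Their duality theorem [KS, Theorem 2.6] says that
$$\Xi_1(\Lambda_1)\overset{\rm law}{=}\Xi_2(\Lambda_2)\quad\text{if}\quad \Xi_1\sim\mathrm{DPP}(W^*1_{\Lambda_2}W),\quad \Xi_2\sim\mathrm{DPP}(W1_{\Lambda_1}W^*).\tag{1}$$
This extends a duality of Borodin and Olshanski [BO, Theorem 3.7]. Each law separately exists for every admissible contraction, by the theorem of Macchi, Soshnikov and Shirai–Takahashi. These results compare numbers of particles and do not couple their positions.

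The closest coupling results come from Lyons's stochastic domination theorem [L1, Theorem 6.2 and Section 10]. It couples the processes of two nested subspaces of relative codimension one so that they differ by one point. By iteration, the points of the process generated by orthonormal vectors $v_1,\dots,v_n$ can be labelled so that point $j$ has distribution $|v_j|^2$. Møller and O'Reilly [MO] use the one-point coupling in the continuum. Decreusefond and Moroz [DM] study transport distances between determinantal processes.

### New results

Let $\pi_i:S_1\times S_2\to S_i$ be the projections. A **$W$-matching** is a point process $M$ on $S_1\times S_2$ such that

- **(M1)** $\pi_1M\sim\mathrm{DPP}(W^*W)$;
- **(M2)** $\pi_2M\sim\mathrm{DPP}(WW^*)$;
- **(M3)** the intensity measure $\mathbb EM$ equals $m_W$.

Projections are counted with multiplicity. Determinantal processes are simple, so $M$ is almost surely the graph of a bijection from $\pi_1M$ onto $\pi_2M$.

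**Theorem 1.** *Let $W$ be admissible.*

1. *A $W$-matching exists if and only if $\|W\|\le1$.*
2. *Suppose that $\|W\|\le 1$ and that an amenable locally compact group acts continuously on $S_1$ and $S_2$. If it preserves $\mathrm{DPP}(W^*W)$, $\mathrm{DPP}(WW^*)$ and, acting diagonally, $m_W$, then there is a $W$-matching with invariant law.*

Theorem 1 contains the theorem of [KS] on pairs of processes. Applied to the contraction $1_{\Lambda_2}W1_{\Lambda_1}$, it replaces (1) by a bijection between the particles being counted, with prescribed intensity. This remains informative when both counts are infinite.

For matrices, the earlier results give a random matching with any *two* of (M1)–(M3). Equality of the counts in law gives (M1) and (M2). Lyons's labelling, applied after dilating $W$ or $W^*$ to an isometry, gives (M3) with one endpoint law. To my knowledge, obtaining all three is new even for partial isometries between finite sets.

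The same proof gives a pathwise form of the Borodin–Olshanski duality.

**Theorem 2.** *Let $(\varphi_j)_{j\in J}$ be a finite or countable orthonormal family in $L^2(S_2,\lambda_2)$ with $\sum_j|\varphi_j|^2$ locally integrable. Let $P$ be the projection onto its closed span, and let $\Lambda\subset S_2$ be Borel. There are random points $(X_j)_{j\in J}$ such that*

1. *$X_j$ has density $|\varphi_j|^2$ for every $j$;*
2. *$\sum_j\delta_{X_j}\sim\mathrm{DPP}(P)$;*
3. *the set $\{j:X_j\in\Lambda\}$ is determinantal on $J$, with kernel $\int_\Lambda\overline{\varphi_j}\varphi_k\,d\lambda_2$.*

The third property is what goes beyond Lyons's labelling.

Sections 2–4 contain the proofs and Section 5 gives applications. Section 6 shows that two natural strengthenings of Theorem 1 are false.

### Standard facts

We use the following facts about a positive, locally trace class operator $K$; see [So, ST, HKPV].

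- **(F1)** $\mathrm{DPP}(K)$ exists if and only if $K\le I$. It is then unique and simple.
- **(F2)** If $\Xi\sim\mathrm{DPP}(K)$ and $u\ge0$ is bounded, measurable and supported in a compact set $C$, then
$$\mathbb Ee^{-\Xi(u)}=\det\big(I-(1-e^{-u})1_CK1_C\big).$$
The right side is continuous in $1_CK1_C$ for the trace norm.
- **(F3)** $\mathbb E\,\Xi(C)^2\le\kappa+\kappa^2$, where $\kappa=\operatorname{Tr}(1_CK1_C)$.

## 2. Two lemmas

Write $[n]=\{1,\dots,n\}$. For vectors $a_1,\dots,a_n$ and $A\subset[n]$, let $a_A=\bigwedge_{j\in A}a_j$, taken in increasing order, with $a_\emptyset=1$. The exterior algebra has its usual inner product: different degrees are orthogonal, and
$$\langle u_1\wedge\dots\wedge u_r,\ w_1\wedge\dots\wedge w_r\rangle=\det[\langle u_j,w_k\rangle].$$

**Lemma 3 (Hadamard's inequality with arbitrary phases).** *Let $H,H'$ be finite-dimensional Hilbert spaces, $a_1,\dots,a_n\in H$ and $b_1,\dots,b_n\in H'$. If $|c(A)|\le1$ for all $A\subset[n]$, then*
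$$\Big\|\sum_{A\subset[n]}c(A)\,a_A\otimes b_{[n]\setminus A}\Big\|^2\le\prod_{j=1}^n\big(\|a_j\|^2+\|b_j\|^2\big).\tag{2}$$

*Proof.* Denote the sum by $\Psi$, and put $T=\sum_j(\|a_j\|^2+\|b_j\|^2)$. We prove by induction on $n$ that
$$\|\Psi\|^2\le(T/n)^n.\tag{3}$$
Since $\Psi$ is linear in each pair $(a_j,b_j)$, normalizing the pairs then gives (2).

For $n=1$ the two terms of $\Psi$ are orthogonal, and (3) follows. Let $n\ge2$. We may assume that $H$ and $H'$ are nonzero. Write $a_n=\alpha e$ and $b_n=\beta e'$, with $\alpha,\beta\ge0$ and unit vectors $e,e'$. For $j<n$ write
$$a_j=a_j'+k_je,\qquad b_j=b_j'+l_je',\qquad a_j'\perp e,\quad b_j'\perp e'.$$
For $A,B\subset[n-1]$ there are $\dot a_A\in\bigwedge(e^\perp)$ and $\dot b_B\in\bigwedge(e'^\perp)$ such that, for all scalars $s,t$,
$$\bigwedge_{j\in A}(a_j'+tk_je)=a_A'+t\,\dot a_A\wedge e,\qquad \bigwedge_{j\in B}(b_j'+sl_je')=b_B'+s\,\dot b_B\wedge e'.$$
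In the following sums $A$ ranges over the subsets of $[n-1]$, and $B=[n-1]\setminus A$. Set
$$U_1=\sum_A c(A\cup\{n\})\,a_A'\otimes b_B',\qquad Q=\sum_A c(A\cup\{n\})\,a_A'\otimes\dot b_B,$$
$$U_0=\sum_A c(A)\,a_A'\otimes b_B',\qquad R=\sum_A c(A)\,\dot a_A\otimes b_B'.$$
Split $\Psi$ into the terms containing $e$ only, $e'$ only, and both. These three parts are orthogonal, so
$$\|\Psi\|^2=\alpha^2\|U_1\|^2+\beta^2\|U_0\|^2+\|\alpha Q+\beta R\|^2.\tag{4}$$

Put $k=\sum_{j<n}|k_j|^2$ and $l=\sum_{j<n}|l_j|^2$. We choose $s,t>0$ so that
$$s^2l\le k+l,\qquad t^2k\le k+l,\qquad \|\alpha Q+\beta R\|^2\le\alpha^2s^2\|Q\|^2+\beta^2t^2\|R\|^2.\tag{5}$$
If $kl>0$, take $s^2=(k+l)/l$ and $t^2=(k+l)/k$. Then $s^{-2}+t^{-2}=1$, and the last inequality is Cauchy–Schwarz. If $kl=0$, then $Q=0$ or $R=0$, and $s=t=1$ works.

Let $T'=T-\alpha^2-\beta^2$. Consider the two systems of $n-1$ pairs
$$(a_j',\ b_j'+sl_je')_{j<n}\qquad\text{and}\qquad(a_j'+tk_je,\ b_j')_{j<n}.$$
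Their total squared norms are $T'-k-l+s^2l$ and $T'-k-l+t^2k$. Both are at most $T'$, by (5). Apply the induction hypothesis to the first system with coefficients $c(A\cup\{n\})$, and to the second with coefficients $c(A)$. This gives
$$\|U_1\|^2+s^2\|Q\|^2\le\Big(\frac{T'}{n-1}\Big)^{n-1},\qquad \|U_0\|^2+t^2\|R\|^2\le\Big(\frac{T'}{n-1}\Big)^{n-1}.$$
By (4), (5) and the arithmetic–geometric mean inequality,
$$\|\Psi\|^2\le(\alpha^2+\beta^2)\Big(\frac{T'}{n-1}\Big)^{n-1}\le(T/n)^n.\qquad\blacksquare$$

The next lemma replaces complex weights by probabilities while keeping prescribed expectations. Its proof is the classical boundary Schwarz lemma argument, as in the Clunie–Jack lemma.

**Lemma 4.** *Let $\Omega$ be finite and $\Phi:\Omega\to\mathbb R^d$. Let $q:\Omega\to\mathbb C$ satisfy $\sum_\omega q(\omega)=1$ and*
$$\Big|\sum_\omega q(\omega)e^{i\theta\cdot\Phi(\omega)}\Big|\le1\qquad\text{for all }\theta\in\mathbb R^d.$$
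*Then there is a probability measure $p$ on $\Omega$ with $\sum_\omega p(\omega)\Phi(\omega)=\operatorname{Re}\sum_\omega q(\omega)\Phi(\omega)$.*

*Proof.* Fix $\theta$ and put $\psi=\theta\cdot\Phi-\min_\Omega\theta\cdot\Phi\ge0$. The entire function $F(z)=\sum_\omega q(\omega)e^{iz\psi(\omega)}$ is bounded on the closed upper half-plane, and $|F|\le1$ on $\mathbb R$. Apply the maximum principle to $F(z)/(1-i\varepsilon z)$ and let $\varepsilon\downarrow0$. This gives $|F|\le1$ on the upper half-plane.

Hence $\operatorname{Re}F(is)\le1=F(0)$ for $s\ge0$. Differentiating at $s=0$ gives $\operatorname{Re}\sum q\psi\ge0$, that is,
$$\theta\cdot\operatorname{Re}\sum_\omega q(\omega)\Phi(\omega)\ge\min_\Omega\theta\cdot\Phi.$$
Since $\theta$ was arbitrary, the separation theorem shows that $\operatorname{Re}\sum q\Phi$ lies in the convex hull of $\Phi(\Omega)$. $\blacksquare$

## 3. Finite sets

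We use the exterior algebra description of determinantal measures from [L1].

**Proposition 5.** *Let $Y$ be finite, let $\Lambda\subset Y$, and let $v_1,\dots,v_n\in\mathbb C^Y$ be orthonormal. Let $P$ be the projection onto their span, and put $G(j,k)=\langle v_j,1_\Lambda v_k\rangle$. There is a random injection $\sigma:[n]\to Y$ such that*
$$\mathbb P(\sigma(j)=y)=|v_j(y)|^2,\qquad\sigma([n])\sim\mathrm{DPP}(P),\qquad\sigma^{-1}(\Lambda)\sim\mathrm{DPP}(G).$$

*Proof.* Order $Y$ and let $(e_y)$ be the standard basis. Let $\Omega$ be the set of injections $[n]\to Y$. Put
$$\xi=v_1\wedge\dots\wedge v_n,\qquad e_\sigma=e_{\sigma(1)}\wedge\dots\wedge e_{\sigma(n)},\qquad q(\sigma)=\langle\xi,e_\sigma\rangle\prod_jv_j(\sigma(j)).$$

*Step 1: the complex weights $q$ have the required marginals.* For functions $u_j:Y\to\mathbb C$, multilinearity gives
$$\sum_\sigma q(\sigma)\prod_ju_j(\sigma(j))=\langle\xi,\ u_1v_1\wedge\dots\wedge u_nv_n\rangle=\det[\langle v_j,u_kv_k\rangle].\tag{6}$$
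Taking all $u_j=1$ gives $\sum q=1$. Taking $u_j=1_{\{y\}}$ for one index $j$, and the other functions equal to $1$, gives
$$q\{\sigma(j)=y\}=|v_j(y)|^2.$$
Taking $u_j=1_\Lambda$ for $j\in A$, and $u_j=1$ otherwise, gives
$$q\{A\subset\sigma^{-1}(\Lambda)\}=\det[G(j,k)]_{j,k\in A}.$$
By inclusion–exclusion, the image of $q$ under $\sigma\mapsto\sigma^{-1}(\Lambda)$ is $\mathrm{DPP}(G)$. Finally, for $B\subset Y$ with $|B|=n$,
$$q\{\sigma([n])=B\}=\langle\xi,e_B\rangle\langle e_B,\xi\rangle=\det[P(y,y')]_{y,y'\in B}.$$
This is the probability of $B$ under $\mathrm{DPP}(P)$.

*Step 2: the Fourier bound.* Let $\Phi(\sigma)$ be the vector of all the indicators
$$1\{\sigma^{-1}(\Lambda)=A\},\qquad1\{\sigma([n])=B\},\qquad1\{\sigma(j)=y\}.$$
Every real linear functional of $\Phi$ has the form
$$\theta\cdot\Phi(\sigma)=f(\sigma^{-1}(\Lambda))+g(\sigma([n]))+\sum_jh_j(\sigma(j))$$
with real functions $f,g,h_j$. Put $a_j=1_\Lambda e^{ih_j}v_j$ and $b_j=1_{Y\setminus\Lambda}e^{ih_j}v_j$, so that $\|a_j\|^2+\|b_j\|^2=1$. Grouping the injections according to $A=\sigma^{-1}(\Lambda)$, we obtain
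$$\Psi:=\sum_\sigma e^{if(\sigma^{-1}(\Lambda))}\prod_j(e^{ih_j}v_j)(\sigma(j))\;e_\sigma=\sum_{A\subset[n]}\epsilon_Ae^{if(A)}\,a_A\wedge b_{[n]\setminus A},$$
where $\epsilon_A=\pm1$. The map $a\otimes b\mapsto a\wedge b$ is unitary from $\bigwedge\mathbb C^\Lambda\otimes\bigwedge\mathbb C^{Y\setminus\Lambda}$ to $\bigwedge\mathbb C^Y$. So Lemma 3 gives $\|\Psi\|\le1$.

Let $U$ be the unitary operator on $\bigwedge^n\mathbb C^Y$ with $Ue_B=e^{ig(B)}e_B$. Then
$$\Big|\sum_\sigma q(\sigma)e^{i\theta\cdot\Phi(\sigma)}\Big|=|\langle\xi,U\Psi\rangle|\le1.$$
Lemma 4 now gives a probability measure on $\Omega$ with the marginals found in Step 1. $\blacksquare$

## 4. General spaces

Both theorems follow from the next statement.

**Proposition 6.** *Let $W$ be an admissible contraction and let $\Lambda\subset S_2$ be Borel. There is a point process $M$ on $S_1\times S_2$ such that*

- *(a) $\mathbb EM=m_W$;*
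- *(b) $\pi_2M\sim\mathrm{DPP}(WW^*)$;*
- *(c) $\pi_1(M|_{S_1\times\Lambda})\sim\mathrm{DPP}(W^*1_\Lambda W)$;*
- *(d) if $S_1$ is discrete, then almost surely $M(\{x\}\times S_2)\le1$ for all $x$.*

We first show that these properties pass to limits.

**Lemma 7.** *Suppose that $\Lambda$ is open and closed. Let $W_n$ and $W$ be admissible contractions such that*
$$\|(W_n-W)1_C\|_2+\|1_D(W_n-W)\|_2\to0\quad\text{for all compact }C\subset S_1,\ D\subset S_2.\tag{7}$$
*If $M_n$ satisfies (a)–(d) for $W_n$, then a subsequence converges in law, for the vague topology, to a point process satisfying (a)–(d) for $W$.*

*Proof.* The means $\mathbb EM_n(C\times D)=\|1_DW_n1_C\|_2^2$ are bounded in $n$. So the sequence is tight [Ka, Chapter 4], and we may assume that it converges in law to a point process $M$.

(a) Let $\varphi$ be continuous with support in a compact set $C\times D$. Then $|M_n(\varphi)|\le\|\varphi\|_\infty\,(\pi_2M_n)(D)$. The right side has bounded second moments, by (b), (F3) and (7). Uniform integrability and (7) give
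$$\mathbb EM(\varphi)=\lim_nm_{W_n}(\varphi)=m_W(\varphi).$$

(c) Let $u\ge0$ be continuous on $S_1$ with compact support $C$. Given a compact $D\subset S_2$, choose $\chi\in C_c(S_2)$ with $1_D\le\chi\le1$. Then
$$\big|\mathbb Ee^{-M_n(u\otimes1_\Lambda)}-\mathbb Ee^{-M_n(u\otimes\chi1_\Lambda)}\big|\le\|u\|_\infty\,\|1_{S_2\setminus D}W_n1_C\|_2^2.$$
By (a), the same bound holds for $M$ and $W$. The function $u\otimes\chi1_\Lambda$ is continuous and compactly supported. Therefore
$$\limsup_n\big|\mathbb Ee^{-M_n(u\otimes1_\Lambda)}-\mathbb Ee^{-M(u\otimes1_\Lambda)}\big|\le2\|u\|_\infty\,\|1_{S_2\setminus D}W1_C\|_2^2.$$
The right side tends to $0$ as $D\uparrow S_2$. By (7), we also have $1_CW_n^*1_\Lambda W_n1_C\to1_CW^*1_\Lambda W1_C$ in trace norm. So, by (F2), $\pi_1(M|_{S_1\times\Lambda})$ has the Laplace functional of $\mathrm{DPP}(W^*1_\Lambda W)$.

(b) Repeat this argument with the two spaces exchanged and without the factor $1_\Lambda$.

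(d) If $S_1$ is discrete, then $\{x\}\times S_2$ is open. The condition $\mu(\{x\}\times S_2)\le1$ is therefore vaguely closed, and $S_1$ is countable. $\blacksquare$

*Proof of Proposition 6.*

*Step 1: finite spaces with counting measure.* Let $S_1=[n]$. Put $Y=S_2\sqcup Z$, where $Z$ is a copy of $[n]$. The matrix
$$V=\begin{pmatrix}W\\(I-W^*W)^{1/2}\end{pmatrix}:\mathbb C^n\to\mathbb C^Y$$
has orthonormal columns. Apply Proposition 5 to these columns and to $\Lambda\subset S_2\subset Y$. Let
$$M=\{(j,\sigma(j)):\sigma(j)\in S_2\}.$$
The compression of $VV^*$ to $S_2$ is $WW^*$, and $V^*1_\Lambda V=W^*1_\Lambda W$. So (a)–(d) hold.

*Step 2: general spaces, with $\Lambda$ open and closed.* Give each $S_i$ a base point and a compatible metric whose closed balls are compact. Partition the closed ball of radius $n$ into finitely many Borel cells of diameter at most $1/n$. In $S_2$, require each cell to lie in $\Lambda$ or in its complement. If $S_1$ is discrete, use singletons there. Discard the cells of measure zero.

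Let $E_{i,n}$ be the orthogonal projection onto the span of the cell indicators in $L^2(S_i,\lambda_i)$. Uniform continuity gives $E_{i,n}u\to u$ for $u\in C_c(S_i)$, so $E_{i,n}\to I$ strongly. Consequently $E_{2,n}TE_{1,n}\to T$ in Hilbert–Schmidt norm for every Hilbert–Schmidt operator $T$.

Put $W_n=E_{2,n}WE_{1,n}$, a contraction of finite rank. If $C$ is compact and $C'$ is its closed $1$-neighbourhood, then
$$W_n1_C=E_{2,n}(W1_{C'})E_{1,n}1_C\longrightarrow W1_C$$
in Hilbert–Schmidt norm. The same argument applies to the adjoints, so (7) holds.

Let $\widehat W_n$ be the matrix of $W_n$ in the bases of normalized cell indicators. For $x$ in a cell $A$ and $y$ in a cell $B$,
$$W_n(y,x)=\frac{\widehat W_n(B,A)}{\sqrt{\lambda_1(A)\lambda_2(B)}}.$$
Step 1, applied to $\widehat W_n$, gives a random matching of cells. Replace each matched pair $(A,B)$, independently, by a point sampled from the normalized restriction of $\lambda_1\otimes\lambda_2$ to $A\times B$. Call the result $M_n$. It satisfies (a) and (d) for $W_n$ by construction.

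At points $y_1,\dots,y_r$ lying in cells $B_1,\dots,B_r$, the correlation function of $\pi_2M_n$ is
$$\frac{\det[(\widehat W_n\widehat W_n^*)(B_j,B_k)]}{\prod_j\lambda_2(B_j)}=\det[(W_nW_n^*)(y_j,y_k)].$$
If two cells coincide, the correlation function and both determinants vanish. This proves (b). The same computation with $\widehat W_n^*1_\Lambda\widehat W_n$ proves (c). Lemma 7 completes this step.

*Step 3: Borel $\Lambda$.* Replace $S_2$ by the disjoint union of two copies of $S_2$, carrying the measures $1_\Lambda\lambda_2$ and $1_{S_2\setminus\Lambda}\lambda_2$. The new $L^2$ space is canonically the old one, and $W$ remains admissible. Multiplication by $1_\Lambda$ becomes multiplication by the indicator of the first copy, which is open and closed.

Apply Step 2 with the first copy in place of $\Lambda$. By (a), the endpoints in the first copy almost surely lie in $\Lambda$, and those in the second lie outside $\Lambda$. Mapping both copies back to $S_2$ gives the required process. $\blacksquare$

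*Proof of Theorem 1.* If a $W$-matching exists, then (M1) and (F1) give $W^*W\le I$. Conversely, if $\|W\|\le1$, apply Proposition 6 with $\Lambda=S_2$.

The laws of $W$-matchings then form a nonempty convex set. This set is compact, by Lemma 7 with $W_n=W$ and $\Lambda=S_2$; here (d) follows from (M1). Under the hypotheses of part 2, the group acts continuously and affinely on this set. By amenability it has a fixed point. $\blacksquare$

*Proof of Theorem 2.* Let $S_1=J$ with counting measure, and define $We_j=\varphi_j$. This is an admissible isometry with $WW^*=P$. Take $M$ from Proposition 6. By (a) and (d), the count $M(\{j\}\times S_2)$ has mean $1$ and is at most $1$. So $M$ has exactly one point $(j,X_j)$ for each $j$. Properties (a), (b) and (c) are then the three assertions. $\blacksquare$

## 5. Applications

**Transport and order.** For a $W$-matching and any measurable cost $c\ge0$,
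$$\mathbb E\sum_{(x,y)\in M}c(x,y)=\iint c(x,y)\,|W(y,x)|^2\,\lambda_1(dx)\,\lambda_2(dy).$$
Thus one coupling bounds the optimal matching cost between the dual processes for all costs at once.

Taking $c$ to be an indicator shows that the matching respects the support of the kernel. For example, let $S_1=S_2=\mathbb R$, and let $W$ be a Hilbert–Schmidt contraction with $W(y,x)=0$ for $y<x$. Every matched pair then satisfies $x\le y$. So $\mathrm{DPP}(W^*W)$ and $\mathrm{DPP}(WW^*)$ can be coupled with equally many points, and with their ordered points satisfying $x_{(k)}\le y_{(k)}$ for all $k$ simultaneously.

**Weyl–Heisenberg ensembles.** Let $g\in L^2(\mathbb R^d)$ be a unit vector. For $z=(p,\omega)\in\mathbb R^{2d}$ put $g_z(t)=g(t-p)e^{2\pi i\omega\cdot t}$. The Weyl–Heisenberg ensemble with window $g$ is the stationary determinantal process on $\mathbb R^{2d}$ with kernel $\langle g_z,g_{z'}\rangle$; see [APRT] and [KS, Section 2.6].

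**Corollary 8.** *For any two unit windows $g$ and $h$, the two ensembles have a translation-invariant coupling with a perfect matching of intensity*
$$\vartheta(z'-z)\,dz\,dz',\qquad\text{where }\vartheta(w)=|\langle h_w,g\rangle|^2.$$

*Proof.* By Moyal's identity, $(V_gu)(z)=\langle g_z,u\rangle$ defines an isometry from $L^2(\mathbb R^d)$ to $L^2(\mathbb R^{2d})$. The kernel of $V_gV_g^*$ is $\langle g_z,g_{z'}\rangle$. Put $W=V_hV_g^*$. Then
$$W^*W=V_gV_g^*,\qquad WW^*=V_hV_h^*,\qquad|W(z',z)|^2=|\langle h_{z'},g_z\rangle|^2=\vartheta(z'-z).$$
Since $\int\vartheta=1$, the operator $W$ is admissible. Apply Theorem 1 with the translation group. $\blacksquare$

For $d=1$, take $g$ to be the Gaussian and $h$ the $q$-th Hermite function, normalized as in [KS, Section 4.1.2]. Corollary 8 then matches the Ginibre process with the process of the $q$-th Landau level. The displacement of a typical point has density $(\pi|w|^2)^qe^{-\pi|w|^2}/q!$.

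**GUE and the discrete Hermite ensemble.** Fix $r\in\mathbb R$. Apply Theorem 2 to the Hermite functions $\varphi_0,\dots,\varphi_{N-1}$ and $\Lambda=[r,\infty)$. It labels the eigenvalues of an $N\times N$ GUE matrix so that eigenvalue $j$ has density $\varphi_j^2$. Moreover, the set of labels of the eigenvalues in $[r,\infty)$ is the discrete Hermite ensemble of [BO], restricted to $\{0,\dots,N-1\}$. The duality in [BO] concerns the probability that this set is empty, and that in [KS] concerns its cardinality.

## 6. Limits of the theorem

One might ask for a $W$-matching with independent ends, or for one whose restrictions also realize both processes in (1). Neither exists in general. The example below is in the spirit of Drury's counterexample on compounds of unitary matrices [Dr].

**Proposition 9.** *Let $S_1=S_2=\mathbb Z/3\mathbb Z$ and $W(y,x)=w_{y-x}$, where $(w_0,w_1,w_{-1})=(1,2,-3)/\sqrt{21}$. Let $\Lambda=\{1,2\}$. Then $W$ is a partial isometry, and no $W$-matching has either of the following properties:*

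1. *$\pi_1M$ and $\pi_2M$ are independent;*
2. *$\pi_1(M|_{S_1\times\Lambda})\sim\mathrm{DPP}(W^*1_\Lambda W)$ and $\pi_2(M|_{\Lambda\times S_2})\sim\mathrm{DPP}(W1_\Lambda W^*)$.*

*Proof.* Both $W^*W$ and $WW^*$ equal the projection onto the orthogonal complement of the constants. Every $2\times2$ minor of $W$ has modulus $1/3$. A $W$-matching therefore has two edges. It misses one point $I\in S_1$ and one point $J\in S_2$, each uniformly distributed.

Under property 1, the law of $(I,J)$ is symmetric. Under property 2, the values of the minors give
$$\mathbb P(I=0,J=j)=\mathbb P(I=j,J=0)=1/9\qquad\text{for all }j.$$
The uniform marginals then force $\mathbb P(I=1,J=2)=\mathbb P(I=2,J=1)$, so the law is again symmetric. Let $s\in\{0,1,-1\}$ represent $J-I$. In both cases $\mathbb Es=0$.

Let $N_d$ be the number of edges $(x,y)$ of $M$ with $y-x=d$. Adding the edge $(I,J)$ to $M$ gives a permutation of $\mathbb Z/3\mathbb Z$. If it is a translation, then $N_1-N_{-1}=2s$. Otherwise it has one edge of each displacement, so $N_1-N_{-1}=-s$, and $N_0=1$ when $s\ne0$. In all cases
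$$|N_1-N_{-1}-2s|\le3N_0.$$
By (M3), the means of $N_0,N_1,N_{-1}$ are $3/21$, $12/21$ and $27/21$. Taking expectations gives $15/21\le9/21$, a contradiction. $\blacksquare$

The labelling in Theorem 2 depends on $\Lambda$, and I do not know whether one labelling can serve a whole increasing family of sets. Lyons's question on union couplings for two arbitrary orthogonal subspaces [L1, L2] is also not settled here.

## References

[APRT] L. D. Abreu, J. M. Pereira, J. L. Romero, S. Torquato, The Weyl–Heisenberg ensemble: hyperuniformity and higher Landau levels, *J. Stat. Mech.* (2017), 043103.

[BO] A. Borodin, G. Olshanski, The ASEP and determinantal point processes, *Comm. Math. Phys.* 353 (2017), 853–903.

[DM] L. Decreusefond, G. Moroz, Optimal transport between determinantal point processes and application to fast simulation, arXiv:2011.00822.

[Dr] S. W. Drury, A counterexample to a question of Merikoski and Virtanen on the compounds of unitary matrices, *Linear Algebra Appl.* 168 (1992).

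[HKPV] J. B. Hough, M. Krishnapur, Y. Peres, B. Virág, Determinantal processes and independence, *Probab. Surveys* 3 (2006), 206–229.

[Ka] O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.

[KS] M. Katori, T. Shirai, Partial isometries, duality, and determinantal point processes, arXiv:1903.04945.

[L1] R. Lyons, Determinantal probability measures, *Publ. Math. IHÉS* 98 (2003), 167–212.

[L2] R. Lyons, Determinantal probability: basic properties and conjectures, *Proc. ICM 2014*, Vol. IV; arXiv:1406.2707.

[MO] J. Møller, E. O'Reilly, Couplings for determinantal point processes and their reduced Palm distributions with a view to quantifying repulsiveness, arXiv:1806.07347.

[So] A. Soshnikov, Determinantal random point fields, *Russian Math. Surveys* 55 (2000), 923–975.

[ST] T. Shirai, Y. Takahashi, Random point fields associated with certain Fredholm determinants I, *J. Funct. Anal.* 205 (2003), 414–463.
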